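\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
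\newcommand{\ra}{\rangle}
\newcommand{\Lm}{{L_m(\Omega)}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Weak and mild solutions to the stochastic heat equation with irregular drift: a proof without sewing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
\partial_tu_t(x)=\tfrac12\partial^2_{xx}u_t(x)+b(u_t(x))+\dot W_t(x)
\]
on $[0,1]$ or $\R$, driven by space-time white noise. Athreya, Butkovsky, L\^e and Mytnik proved that its weak and mild formulations are equivalent in a natural class of processes if $b\in\C^\alpha$, $\alpha>-3/2$, and with no restriction on the class if $b\in L_p(\R)$, $p\ge1$. We give a short self-contained proof of both theorems. Stochastic sewing is replaced by one elementary inequality, obtained by freezing the drift over a time that depends on the frequency. The comparison of the two formulations is reduced to uniqueness for the homogeneous heat equation.
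\end{abstract}

\section{Introduction}

The subject of this paper is the stochastic heat equation
\begin{equation}\label{SPDE}
\partial_tu_t(x)=\tfrac12\partial^2_{xx}u_t(x)+b(u_t(x))+\dot W_t(x),\qquad t\in(0,T],\ x\in D.
\end{equation}
Here $D$ is $[0,1]$ or $\R$, the noise $\dot W$ is white in space and time, and $b$ is a function in $L_p(\R)$ or a distribution in $\C^\alpha$. Testing \eqref{SPDE} against smooth functions leads to analytically weak solutions, and Duhamel's formula leads to mild ones. If $b$ is a distribution, the drift term in each formulation is defined as a limit along smooth approximations of $b$, and the solutions are called regularized. Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM25} proved that the two regularized notions agree for $\alpha>-3/2$ (Theorem~\ref{T:distr}), and that all four notions agree for $b\in L_p(\R)$ (Theorem~\ref{T:Lp}). Our purpose is to give a simpler proof of these two theorems, under the same hypotheses.

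For locally bounded drifts of moderate growth the equivalence is classical, see \cite{W86,Iw87,Sh94}. Gy\"ongy and Pardoux \cite{GP93a,GP93b} established well-posedness for bounded drifts and for a range of integrable ones. Mild regularized solutions were introduced and constructed in \cite{ABLM24}, and their weak counterpart was introduced in \cite{ABLM25}.

The proof in \cite{ABLM25}, which is the only earlier one we know, has three parts. The first is a moment bound for integrals of $f(u)$, taken from \cite{ABLM24} and based on the stochastic sewing lemma \cite{Le20}. The second is an a priori bound for $L_p$ drifts. It uses a sewing lemma with random controls, followed by four approximation steps that lead from smooth to measurable functions. The third is the passage between the formulations, carried out separately in each direction by means of Riemann sums. One direction also needs integrals against time-dependent test functions and Mitoma's theorem.

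We obtain the first two parts from a single inequality, Lemma~\ref{L:freeze}. Suppose that $f$ oscillates at frequency $\lambda$, and switch off the drift during a time $h$ slightly longer than $\lambda^{-4}$. The noise produced in this time averages $f$ out. Two errors remain in the time integral of $f(u)$: a martingale of size $\sqrt h$, and $\lambda$ times the omitted drift. Taking for $f$ a Littlewood--Paley block gives the bound needed for distributions. Taking $f(a)=e^{i\xi a}$ shows that the occupation measure of a solution has a bounded density, which handles all $L_p$ functions at once. For the third part, we construct the candidate for the mild drift term and subtract it from $u$, along with the solution of the linear equation. The mild formulation says that the remainder vanishes. The weak formulation says that it solves the heat equation with zero data. Both implications thus come from one uniqueness lemma.

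Several ingredients have clear precedents. Freezing over a frequency-dependent time is the method of Fournier and Printems \cite{FP10}, who used it to show that the law of $u_t(x)$ has a density; for Besov versions see \cite{DR14,Ro18}. We apply it to the random occupation measure instead of the law. Martingale decompositions with frequency-dependent steps are used for Gaussian paths in \cite{CG16,GG20}, and separating a martingale from conditional expectations is also the mechanism behind \cite{Le20}. The Fourier approach to occupation densities goes back to Berman \cite{Be69}. The idea of absorbing the integral of $|b|(u)$ pathwise comes from the random control arguments of \cite{ABLM24,BLM23,ABLM25}. None of these works is used as an input to the proofs of the two theorems, which rely only on textbook facts.

\medskip\noindent\textbf{Convention on constants.}
We write $c$ and $C$ for positive constants that need not be the same at each occurrence. They may depend on $T$, on fixed exponents, and on the given $b$, $u_0$ and $u$. They never depend on the variables $f,s,t,x,h,\xi,j$.

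\section{Main results}\label{S:main}

Let $\C_b^\infty$ consist of the smooth functions on $\R$ that are bounded together with all their derivatives. We write $\B^\beta_q$ for the nonhomogeneous Besov space $\B^\beta_{q,\infty}(\R)$ and put $\C^\beta:=\B^\beta_\infty$. The standard embeddings $L_q(\R)\subset\B_q^0$ and $\B^\beta_q\subset\C^{\beta-1/q}$ will be used freely. Let $g_t$ be the centered Gaussian density of variance $t$, and $G_tf:=g_t*f$. All functions of a real variable are Borel.

\begin{convention}
The domain $D$, the heat kernel $p$ and the space $\cS$ of test functions are chosen in one of three ways:
\begin{itemize}
\item $D=\R$, $p_t(x,y)=g_t(x-y)$, and $\cS$ is the Schwartz space;
\item $D=[0,1]$, $p_t(x,y)=\sum_{n\in\Z}g_t(x-y+n)$, and $\cS$ consists of the smooth periodic functions;
\item $D=[0,1]$, $p_t(x,y)=\sum_{n\in\Z}(g_t(x-y+2n)+g_t(x+y+2n))$, and $\cS$ consists of the smooth functions with $\phi'(0)=\phi'(1)=0$.
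\end{itemize}
We write $P_t$ for the semigroup with kernel $p_t$, and $\la f,\phi\ra:=\int_Df\phi\,dx$. The integral of a signed function against $p$ is set to zero when it does not converge absolutely.
\end{convention}

Fix $T>0$, a bounded measurable function $u_0$ on $D$, a complete filtration $(\F_t)$ and an $(\F_t)$-space-time white noise $W$. Let $V$ be the continuous version of
\[
V_t(x):=\int_0^t\int_Dp_{t-r}(x,y)\,W(dr,dy).
\]
Every notion of solution below includes continuity and adaptedness. Accordingly, \emph{$u$ always denotes an adapted random field that is continuous on $(0,T]\times D$}. We put
\[
\psi:=u-V,\qquad K^f_t(x):=\int_0^t\int_Dp_{t-r}(x,y)f(u_r(y))\,dy\,dr.
\]

Call a jointly measurable random field $z$ on $(0,T]\times D$ \emph{admissible} if, for each $\phi\in\cS$, almost surely $z_t\phi\in L_1(D)$ for all $t\in(0,T]$ and $s\mapsto\la z_s,\Delta\phi\ra$ is integrable on $(0,T]$. For such $z$ set
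\[
\cL_t(z,\phi):=\la z_t,\phi\ra-\int_0^t\la z_s,\tfrac12\Delta\phi\ra\,ds.
\]
Admissibility only says that the terms of the weak formulation exist. No further growth condition is imposed when $D=\R$. The following definitions are those of \cite{ABLM25}.

\begin{definition}\label{D:func}
Let $b\colon\R\to\R$ be a function.
\begin{enumerate}[(i)]
\item The field $u$ is an \emph{analytically mild solution} of \eqref{SPDE} if, for each $(t,x)\in(0,T]\times D$, almost surely
\begin{equation}\label{mild}
K^{|b|}_t(x)<\infty\qquad\text{and}\qquad u_t(x)=P_tu_0(x)+K^b_t(x)+V_t(x).
\end{equation}
\item The field $u$ is an \emph{analytically weak solution} if it is admissible and, for each $\phi\in\cS$, almost surely $\int_0^T\la|b(u_r)|,|\phi|\ra\,dr<\infty$ and
\begin{equation}\label{weak}
\cL_t(u,\phi)=\la u_0,\phi\ra+\int_0^t\la b(u_r),\phi\ra\,dr+W_t(\phi),\qquad t\in(0,T].
\end{equation}
\end{enumerate}
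\end{definition}

An \emph{approximating sequence} for $b\in\B^\beta_q$ is a sequence $b^n\in\C^\infty_b$ that is bounded in $\B^\beta_q$ and converges to $b$ in $\B^{\beta'}_q$ for all $\beta'<\beta$. An example is $b^n=G_{1/n}b$.

\begin{definition}\label{D:reg}
Let $b\in\B^\beta_q$.
\begin{enumerate}[(i)]
\item The field $u$ is a \emph{mild regularized solution} of \eqref{SPDE} if there is a continuous random field $K$ on $[0,T]\times D$ with two properties. First, almost surely
\begin{equation}\label{mildreg}
u_t(x)=P_tu_0(x)+K_t(x)+V_t(x),\qquad (t,x)\in(0,T]\times D.
\end{equation}
Second, for every approximating sequence, $K^{b^n}\to K$ in probability, uniformly on compact subsets of $[0,T]\times D$.
\item The field $u$ is a \emph{weak regularized solution} if it is admissible and for each $\phi\in\cS$ there is a continuous process $\K(\phi)$ with two properties. First, almost surely
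\begin{equation}\label{weakreg}
\cL_t(u,\phi)=\la u_0,\phi\ra+\K_t(\phi)+W_t(\phi),\qquad t\in(0,T].
\end{equation}
Second, for every approximating sequence, $\int_0^t\la b^n(u_r),\phi\ra\,dr\to\K_t(\phi)$ in probability, uniformly in $t\in[0,T]$.
\end{enumerate}
\end{definition}

\begin{definition}
For $\kappa\in[0,1]$, we write $u\in\V(\kappa)$ if for all $m\ge2$
\[
\sup_{0<t\le T,\ x\in D}\|u_t(x)\|_\Lm<\infty,\qquad
\sup_{0<s<t\le T,\ x\in D}\frac{\|\psi_t(x)-P_{t-s}\psi_s(x)\|_\Lm}{(t-s)^\kappa}<\infty.
\]
\end{definition}

We can now state the results to be proved. They are Theorems 2.10 and 2.11 of \cite{ABLM25}, in the numbering of the arXiv version.

\begin{theorem}\label{T:distr}
Let $b\in\C^\alpha$ with $\alpha>-3/2$, and let $u\in\V(5/8)$. Then $u$ is a weak regularized solution of \eqref{SPDE} if and only if it is a mild regularized solution.
\end{theorem}

\begin{theorem}\label{T:Lp}
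Let $p\in[1,\infty]$ and $b\in L_p(\R)\subset\C^{-1/p}$. The following four properties of $u$ are equivalent:
\begin{enumerate}[(a)]
\item it is an analytically weak solution of \eqref{SPDE};
\item it is a weak regularized solution and belongs to $\V(5/8)$;
\item it is an analytically mild solution;
\item it is a mild regularized solution and belongs to $\V(5/8)$.
\end{enumerate}
Each of them implies $u\in\V(1-\frac1{4p})$.
\end{theorem}

As in \cite{ABLM25}, Theorem~\ref{T:Lp} can be combined with the well-posedness theorem of \cite{ABLM24}. We do not reprove that theorem, and it is used only for the next statement.

\begin{corollary}\label{C:wp}
For $b\in L_p(\R)$, $p\in[1,\infty]$, equation \eqref{SPDE} has a unique analytically weak solution and a unique analytically mild solution. They are equal and probabilistically strong. Uniqueness is understood as in \cite[Theorem~2.6]{ABLM24}.
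\end{corollary}

Section~\ref{S:bounds} contains the freezing inequality and its two consequences. Section~\ref{S:proofs} treats the linear equation and deduces the results above.

\section{Freezing lemma and integral bounds}\label{S:bounds}

In all three settings $p_t$ is a symmetric probability kernel, $p_t(x,y)\ge g_t(x-y)$, and
\[
\int_D|\partial_xp_t(x,y)|\,dy\le Ct^{-1/2},\qquad \int_D|\partial_tp_t(x,y)|\,dy\le Ct^{-1}.
\]
These bounds are inherited from $g_t$. Integrating them in time, and using $1\wedge(\delta/t)\le\sqrt{\delta/t}$ for a time increment $\delta$, we get for bounded continuous $f$ the pathwise estimate
\begin{equation}\label{modulus}
|K^f_t(x)-K^f_{t'}(x')|\le C\|f\|_\infty\bigl(|t-t'|^{1/2}+|x-x'|\bigr).
\end{equation}

For $0\le s<t\le T$ and $x\in D$ define a random measure on $\R$, of total mass $t-s$, by
\[
\mu^x_{s,t}(f):=\int_s^t\int_Dp_{t-r}(x,y)f(u_r(y))\,dy\,dr.
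\]
Thus $K^f_t(x)=\mu^x_{0,t}(f)$. For $0<h<r\le T$ put
\[
R_{r,h}:=\psi_r-P_h\psi_{r-h}.
\]
For a solution, this is the drift accumulated during $[r-h,r]$. The next lemma assumes neither an equation nor a moment bound for $u$.

\begin{lemma}\label{L:freeze}
Let $0\le s<t\le T$, $x\in D$ and $0<h\le t-s$. Let $f\colon\R\to\mathbb C$ be bounded with a bounded continuous derivative. Then
\begin{equation}\label{freeze}
|\mu^x_{s,t}(f)|\le M+(t-s)\bigl\|G_{\sqrt{h/\pi}}f\bigr\|_\infty+\|f'\|_\infty\int_{s+h}^tP_{t-r}|R_{r,h}|(x)\,dr,
\end{equation}
where the random variable $M$ satisfies $\|M\|_\Lm\le C_m\|f\|_\infty\sqrt{h(t-s)}$ for all $m\ge2$.
\end{lemma}

\begin{proof}
For $r\in(s+h,t)$ write $u_r=Y_r+N_r+R_{r,h}$, where
\[
Y_r:=P_h\psi_{r-h}+P_hV_{r-h},\qquad N_r:=V_r-P_hV_{r-h}.
\]
The field $Y_r$ is $\F_{r-h}$-measurable. The variable $N_r(y)=\int_{r-h}^r\int_Dp_{r-v}(y,w)\,W(dv,dw)$ is independent of $\F_{r-h}$ and is centered Gaussian with variance
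\[
\sigma^2(y)=\int_0^hp_{2v}(y,y)\,dv\ge\int_0^h(4\pi v)^{-1/2}\,dv=\sqrt{h/\pi}.
\]
Set
\[
\eta_r:=\int_Dp_{t-r}(x,y)\bigl[f(Y_r(y)+N_r(y))-G_{\sigma^2(y)}f(Y_r(y))\bigr]\,dy
\]
for $r\in(s+h,t)$, and $\eta_r:=0$ for other $r$. Then $\eta_r$ is $\F_r$-measurable, $|\eta_r|\le2\|f\|_\infty$, and $\E[\eta_r\mid\F_{r-h}]=0$.

The interval $[s,s+h]$ contributes at most $h\|f\|_\infty$ to $\mu^x_{s,t}(f)$. On the rest of $[s,t]$ we use
\[
|f(u_r)-f(Y_r+N_r)|\le\|f'\|_\infty|R_{r,h}|,\qquad \|G_{\sigma^2(y)}f\|_\infty\le\bigl\|G_{\sqrt{h/\pi}}f\bigr\|_\infty.
\]
This gives \eqref{freeze} with $M:=h\|f\|_\infty+|\int_s^t\eta_r\,dr|$. With $n:=\lfloor(t-s)/h\rfloor$ we have
\[
\int_s^t\eta_r\,dr=\int_0^h\sum_{k=1}^n\eta_{s+v+kh}\,dv.
\]
For fixed $v$, the sum consists of $n$ martingale differences bounded by $2\|f\|_\infty$. By Burkholder's inequality its $\Lm$ norm is at most $C_m\|f\|_\infty\sqrt n$. Since $h\le h\sqrt n\le\sqrt{h(t-s)}$, the bound on $M$ follows.
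\end{proof}

Let $\cE$ be the Banach space of continuous random fields $Z$ on $[0,T]\times D$ for which
\[
\|Z\|_\cE:=\sup_{a\in D}\E\sup_{(t,x)\in Q_a}|Z_t(x)|<\infty,\qquad Q_a:=[0,T]\times\{x\in D:|x-a|\le1\}.
\]
The standard bound $\|V_t(x)-V_s(y)\|_\Lm\le C(|t-s|^{1/4}+|x-y|^{1/2})$ and Kolmogorov's criterion show that $V\in\cE$.

Our first application of Lemma~\ref{L:freeze} takes the place of the sewing bound \cite[Lemma~6.3]{ABLM24}.

\begin{proposition}\label{P:besov}
If $u\in\V(5/8)$ and $\gamma>-3/2$, then $\|K^f\|_\cE\le C\|f\|_{\C^\gamma}$ for all $f\in\C_b^\infty$.
\end{proposition}

\begin{proof}
Let $f=\sum_{j\ge-1}f_j$ be the Littlewood--Paley decomposition. The series converges uniformly, and $\|f_j\|_\infty\le C2^{-j\gamma}\|f\|_{\C^\gamma}$. Clearly $\|K^{f_{-1}}\|_\cE\le T\|f_{-1}\|_\infty$. Fix $j\ge0$ and put $\lambda:=2^j$. Since the spectrum of $f_j$ lies in an annulus of size $\lambda$, we have \cite[Lemmas 2.1 and 2.4]{BCD11}
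\[
\|f_j'\|_\infty\le C\lambda\|f_j\|_\infty,\qquad\|G_vf_j\|_\infty\le Ce^{-cv\lambda^2}\|f_j\|_\infty\quad(v>0).
\]
Choose $\theta\in(0,4)$ so close to $4$ that $\rho:=\frac58\theta-1>-\gamma$. Note that $\rho<\theta/2<2$. Then choose $m\ge2$ with $\rho-6/m>-\gamma$.

Apply Lemma~\ref{L:freeze} with $s=0$ and $h=\lambda^{-\theta}$. As $\|R_{r,h}(y)\|_\Lm\le Ch^{5/8}$ by assumption, we get for $t\ge h$
\begin{equation}\label{pointwise}
\|K^{f_j}_t(x)\|_\Lm\le C\bigl(\lambda^{-\theta/2}+e^{-c\lambda^{2-\theta/2}}+\lambda^{1-5\theta/8}\bigr)\|f_j\|_\infty\le C\lambda^{-\rho}\|f_j\|_\infty.
\end{equation}
The same bound holds for $t<h$, because then $|K^{f_j}_t(x)|\le h\|f_j\|_\infty$.

Take a grid in $Q_a$ with time step at most $\lambda^{-4}$, space step at most $\lambda^{-2}$, and at most $C\lambda^6$ points. By \eqref{modulus}, the supremum of $|K^{f_j}|$ over $Q_a$ exceeds its maximum over the grid by at most $C\lambda^{-2}\|f_j\|_\infty$. Bounding the $m$-th power of the maximum by the sum of the $m$-th powers and using \eqref{pointwise}, we find
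\[
\|K^{f_j}\|_\cE\le C\bigl(\lambda^{6/m-\rho}+\lambda^{-2}\bigr)\|f_j\|_\infty\le C2^{j(6/m-\rho-\gamma)}\|f\|_{\C^\gamma}.
\]
The right-hand side is summable in $j$.
\end{proof}

The second application is the a priori bound. We say that $x\in D$ is \emph{good for $t$} if \eqref{mild} holds almost surely at $(t,x)$.

\begin{proposition}\label{P:apriori}
Let $b\in L_p(\R)$, $p\in[1,\infty]$. Suppose that for each $t\in(0,T]$ almost every $x\in D$ is good for $t$. Then $u\in\V(1-\frac1{4p})$.
\end{proposition}

\begin{proof}
Fix $0\le s<t\le T$ and a point $x$ that is good for $t$. Write
\[
\tau:=t-s,\qquad\mu:=\mu^x_{s,t},\qquad A:=\mu(|b|).
\]
Then $A\le K_t^{|b|}(x)<\infty$ almost surely. Our aim is to bound the moments of $A$.

\textit{Step 1: the omitted drift.}
Let $0<h<r\le T$ and let $y$ be good for $r$. By Fubini's theorem, almost surely $\psi_{r-h}=P_{r-h}u_0+K^b_{r-h}$ almost everywhere on $D$. Also $P_hK^{|b|}_{r-h}(y)\le K^{|b|}_r(y)<\infty$. We may therefore apply $P_h$ to the last identity and subtract it from \eqref{mild} at $(r,y)$, which gives
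\begin{equation}\label{increment}
|R_{r,h}(y)|=|\mu^y_{r-h,r}(b)|\le\mu^y_{r-h,r}(|b|)\qquad\text{a.s.}
\end{equation}
Consequently, for each $h\in(0,\tau]$, almost surely
\begin{equation}\label{hA}
\int_{s+h}^tP_{t-r}|R_{r,h}|(x)\,dr\le\int_{s+h}^t\int_{r-h}^rP_{t-v}\bigl[|b(u_v)|\bigr](x)\,dv\,dr\le hA.
\end{equation}

\textit{Step 2: $\mu$ has a bounded density.}
Let $L\ge1$ be a constant, to be chosen in Step 3, and put $\Lambda:=L\tau^{-1/4}$. For $|\xi|>\Lambda$ let
\[
h(\xi):=\Lambda^{-1}|\xi|^{-3}\le\Lambda^{-4}\le\tau,\qquad
B(\xi):=\bigl(|\widehat\mu(\xi)|-|\xi|h(\xi)A\bigr)_+,
\]
where $\widehat\mu(\xi):=\int e^{i\xi a}\mu(da)$. Lemma~\ref{L:freeze} with $f(a)=e^{i\xi a}$, together with \eqref{hA}, yields
\[
\|B(\xi)\|_\Lm\le C\sqrt{\tau h(\xi)}+\tau e^{-c\xi^2\sqrt{h(\xi)}}
=C\sqrt{\tau/\Lambda}\,|\xi|^{-3/2}+\tau e^{-c\sqrt{|\xi|/\Lambda}}.
\]
Put $B:=2\Lambda\tau+\int_{|\xi|>\Lambda}B(\xi)\,d\xi$. By Minkowski's inequality,
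\begin{equation}\label{Bbound}
\|B\|_\Lm\le C\bigl(\Lambda\tau+\sqrt\tau/\Lambda\bigr)\le CL\tau^{3/4}.
\end{equation}
Since $|\widehat\mu|\le\tau$ and $\int_{|\xi|>\Lambda}|\xi|h(\xi)\,d\xi=2\Lambda^{-2}$, almost surely $\int_\R|\widehat\mu|\,d\xi\le B+2\Lambda^{-2}A<\infty$. By Fourier inversion, $\mu$ has a density $\ell$ with
\begin{equation}\label{density}
\|\ell\|_\infty\le B+L^{-2}\tau^{1/2}A.
\end{equation}

\textit{Step 3: absorption.}
If $p=\infty$, take $L=1$; the existence of $\ell$ already gives $A\le\|b\|_{L_\infty}\tau$. If $p<\infty$, integrate against $\mu$ the inequality $|b|\le a+a^{1-p}|b|^p$ with $a=\tau^{-1/(4p)}$. By \eqref{density},
\[
A\le\tau^{1-\frac1{4p}}+\tau^{\frac14-\frac1{4p}}\|b\|_{L_p}^p\bigl(B+L^{-2}\tau^{1/2}A\bigr).
\]
Choose $L\ge1$ with $L^2\ge2T^{\frac34-\frac1{4p}}\|b\|^p_{L_p}$. The coefficient of $A$ on the right is then at most $1/2$. As $A$ is finite, this term can be moved to the left. In view of \eqref{Bbound}, we obtain in both cases
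\begin{equation}\label{Abound}
\|\mu^x_{s,t}(|b|)\|_\Lm\le C(t-s)^{1-\frac1{4p}},\qquad m\ge2.
\end{equation}

\textit{Step 4: from good points to all points.}
With $s=0$, \eqref{Abound} and \eqref{mild} give $\|\psi_t(x)\|_\Lm\le C$ for all $x$ that are good for $t$. Such points are dense, so continuity and Fatou's lemma extend the bound to all $x\in D$. In particular, $u=\psi+V$ has uniformly bounded moments. Moreover, for $0<s<t$ the map $x\mapsto P_{t-s}\psi_s(x)$ is continuous in $\Lm$, because $x\mapsto p_{t-s}(x,\cdot)$ is continuous in $L_1(D)$. By \eqref{increment} and \eqref{Abound},
\[
\|\psi_t(x)-P_{t-s}\psi_s(x)\|_\Lm\le C(t-s)^{1-\frac1{4p}}
\]
at good points, and Fatou's lemma extends this to all $x$ as well.
\end{proof}

\section{Proofs of main results}\label{S:proofs}

\subsection{Weak and mild formulation of the linear equation}

We need two simple observations. First, every $Z\in\cE$ is admissible, $t\mapsto\cL_t(Z,\phi)$ is almost surely continuous, and
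\begin{equation}\label{Lcont}
\E\sup_{t\le T}|\cL_t(Z,\phi)|\le\bigl(\|\phi\|_{L_1}+T\|\Delta\phi\|_{L_1}\bigr)\|Z\|_\cE.
\end{equation}
All of this follows from the bound $\E\int_D\sup_t|Z_t(x)|\,|\chi(x)|\,dx\le\|\chi\|_{L_1}\|Z\|_\cE$ with $\chi=\phi$ and $\chi=\Delta\phi$.

Second, call $\chi\colon D\to[0,\infty)$ \emph{rapidly decreasing} if $(1+|x|)^k\chi(x)$ is bounded for every $k$. Any such function is dominated by some $\Phi\in\cS$. On $[0,1]$ one can take a constant. On $\R$ one can take the convolution of $x\mapsto\sup_{|y-x|<1}\chi(y)$ with a smooth probability density supported in $(-1,1)$.

The following lemma is Duhamel's principle.

\begin{lemma}\label{L:duhamel}
Let $\phi\in\cS$.
\begin{enumerate}[(i)]
\item The field $U_t:=P_tu_0+V_t$ is admissible, and almost surely $\cL_t(U,\phi)=\la u_0,\phi\ra+W_t(\phi)$ for all $t\in(0,T]$.
\item Let $f$ be a function such that $\int_0^T\la|f(u_r)|,|\Phi|\ra\,dr<\infty$ almost surely for each $\Phi\in\cS$. Then $K^f$ is admissible, and almost surely, for all $t\in(0,T]$, the function $K^{|f|}_t$ is finite almost everywhere and $\cL_t(K^f,\phi)=\int_0^t\la f(u_r),\phi\ra\,dr$.
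\end{enumerate}
\end{lemma}

\begin{proof}
Both parts rest on the symmetry of $P$ and the identity
\begin{equation}\label{semigroup}
P_{t-r}\phi=\phi+\int_r^tP_{s-r}\tfrac12\Delta\phi\,ds.
\end{equation}
For (i), pair \eqref{semigroup} at $r=0$ with $u_0$. Next, integrate \eqref{semigroup} against $W(dr,dy)$ over $[0,t]\times D$ and use the stochastic Fubini theorem. This gives the claim for fixed $t$, and hence for all $t$ by continuity, since $V\in\cE$.

For (ii), the function $\sup_{r\le T}P_r(|\phi|+|\Delta\phi|)$ is rapidly decreasing, so it is dominated by some $\Phi\in\cS$. Therefore, almost surely,
\[
\sup_{t\le T}\bigl\la K^{|f|}_t,|\phi|+|\Delta\phi|\bigr\ra\le\int_0^T\la|f(u_r)|,\Phi\ra\,dr<\infty.
\]
This proves admissibility and, with a strictly positive $\phi$, the finiteness of $K^{|f|}_t$. It also justifies Fubini's theorem in
\[
\la K^f_t,\phi\ra=\int_0^t\la f(u_r),P_{t-r}\phi\ra\,dr=\int_0^t\la f(u_r),\phi\ra\,dr+\int_0^t\la K^f_s,\tfrac12\Delta\phi\ra\,ds.\qedhere
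\]
\end{proof}

\begin{lemma}\label{L:unique}
Let $z$ be admissible. Suppose that for each $\phi\in\cS$, almost surely $\cL_t(z,\phi)=0$ for all $t\in(0,T]$. Then almost surely, for every $t\in(0,T]$, we have $z_t=0$ almost everywhere on $D$.
\end{lemma}

\begin{proof}
Put $Z\phi(t):=\la z_t,\phi\ra$ for $t>0$ and $Z\phi(0):=0$. By assumption, almost surely $Z\phi$ is continuous and
\begin{equation}\label{homog}
Z\phi(t)=\int_0^t\la z_s,\tfrac12\Delta\phi\ra\,ds,\qquad t\in[0,T].
\end{equation}
If $D=[0,1]$, take for $\phi$ a periodic or Neumann eigenfunction of $\Delta$, according to the setting. Gronwall's lemma gives $Z\phi=0$. Hence all Fourier (or cosine) coefficients of $z_t\in L_1(D)$ vanish, and the claim follows.

Let $D=\R$. The map $Z$ is linear from $\cS$ to the space of $C([0,T])$-valued random variables with the topology of convergence in probability. Both are topological vector spaces with complete invariant metrics. For such spaces, a linear map with closed graph is continuous \cite[Theorem~2.15]{Ru91}. To see that the graph of $Z$ is closed, let $\phi_n\to\phi$ in $\cS$. The function $\sup_n|\phi_n|$ is rapidly decreasing, so it is dominated by some $\Phi\in\cS$. Almost surely $z_t\Phi\in L_1(\R)$ for all $t$, and then $Z\phi_n(t)\to Z\phi(t)$ for all $t$ by dominated convergence. Thus $Z\phi$ is the only possible limit of $Z\phi_n$, and $Z$ is continuous.

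Now suppose that $\phi\in\cS$ has a compactly supported Fourier transform, and set
\[
\phi_n:=\frac{T^n}{n!}\bigl(\tfrac12\Delta\bigr)^n\phi.
\]
The functions $\widehat\phi_n(\xi)=(-T\xi^2/2)^n\widehat\phi(\xi)/n!$ have a common compact support and tend to zero uniformly with all their derivatives. So $\phi_n\to0$ in $\cS$. Iterating \eqref{homog} $n$ times gives
\[
\|Z\phi\|_\infty\le\|Z\phi_n\|_\infty\to0\qquad\text{in probability}.
\]
Hence $Z$ vanishes on a dense subspace of $\cS$, and so on all of $\cS$. It remains to apply this to a countable family of compactly supported test functions that separates locally integrable functions.
\end{proof}

\subsection{Proof of Theorem \ref{T:distr}}\label{S:proofdistr}

Fix $\gamma\in(-3/2,\alpha)$. Every approximating sequence $(b^n)$ converges to $b$ in $\C^\gamma$. Since $f\mapsto K^f$ is linear, Proposition~\ref{P:besov} shows that $K^{b^n}$ converges in $\cE$, and that its limit $\bar K$ does not depend on the sequence. By Lemma~\ref{L:duhamel}(ii) and \eqref{Lcont},
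\begin{equation}\label{weaklimit}
\E\sup_{t\le T}\Bigl|\int_0^t\la b^n(u_r),\phi\ra\,dr-\cL_t(\bar K,\phi)\Bigr|
=\E\sup_{t\le T}\bigl|\cL_t(K^{b^n}-\bar K,\phi)\bigr|\to0.
\end{equation}
Thus the limits required in Definition~\ref{D:reg} always exist, and they are
\[
K=\bar K,\qquad\K_t(\phi)=\cL_t(\bar K,\phi).
\]
Put $z:=u-U-\bar K$. This field is continuous on $(0,T]\times D$, and it is admissible if and only if $u$ is. By \eqref{mildreg}, $u$ is a mild regularized solution if and only if $z=0$ almost surely. By \eqref{weakreg} and Lemma~\ref{L:duhamel}(i), $u$ is a weak regularized solution if and only if $z$ is admissible and $\cL(z,\phi)=0$ almost surely for each $\phi\in\cS$. These two conditions are equivalent by Lemma~\ref{L:unique}.\qed

\begin{remark}\label{R:spaces}
The argument used only the convergence of $b^n$ in $\C^\gamma$ for some $\gamma>-3/2$. It therefore applies to $b\in\B^\beta_q$ whenever $\beta-1/q>-3/2$. It also shows that, within $\V(5/8)$, Definition~\ref{D:reg} does not depend on which of these spaces is used for the approximation.
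\end{remark}

\subsection{Proofs of Theorem \ref{T:Lp} and Corollary \ref{C:wp}}

For $b\in L_p(\R)$ we first check that $\bar K$ and $\cL(\bar K,\phi)$ are ordinary integrals.

\begin{lemma}\label{L:ident}
Let $b\in L_p(\R)$ and $u\in\V(5/8)$, and let $\bar K$ be as in Section~\ref{S:proofdistr}.
\begin{enumerate}[(i)]
\item For each $(t,x)$, almost surely $K_t^{|b|}(x)<\infty$ and $\bar K_t(x)=K^b_t(x)$.
\item For each $\phi\in\cS$, almost surely $\int_0^T\la|b(u_r)|,|\phi|\ra\,dr<\infty$ and $\cL_t(\bar K,\phi)=\int_0^t\la b(u_r),\phi\ra\,dr$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Phi\in\cS$ with $\Phi\ge|\phi|$. Let $\nu$ be either of the two finite deterministic measures on $\R$ given, for bounded $f$, by
\[
\nu(f)=\E K^f_t(x),\qquad\nu(f)=\E\int_0^T\la f(u_r),\Phi\ra\,dr=\E\,\cL_T(K^f,\Phi).
\]
By \eqref{Lcont} and Proposition~\ref{P:besov} with $\gamma=-1$, every smooth compactly supported $f$ satisfies
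\[
|\nu(f)|\le C\|K^f\|_\cE\le C\|f\|_{\C^{-1}}\le C\|f\|_{L_1}.
\]
So $\nu$ has a density in $L_1(\R)\cap L_\infty(\R)$, and H\"older's inequality gives $\nu(|b|)<\infty$. This proves both finiteness claims.

Take $b^n:=G_{1/n}b$. Then $b^n\to b$ in $L_p$ if $p<\infty$, and boundedly almost everywhere if $p=\infty$. In either case $\nu(|b^n-b|)\to0$. For the first measure this gives $K^{b^n}_t(x)\to K^b_t(x)$ in $L_1(\Omega)$, which proves (i). For the second it gives $\E\sup_t|\int_0^t\la(b^n-b)(u_r),\phi\ra\,dr|\to0$, which together with \eqref{weaklimit} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lp}]
Suppose first that $u\in\V(5/8)$. By Lemma~\ref{L:ident}(ii), identities \eqref{weak} and \eqref{weakreg} are the same, so (a) is equivalent to (b). By Lemma~\ref{L:ident}(i), property (c) says that the continuous field $u-U-\bar K$ vanishes almost surely at each point. So (c) is equivalent to (d). Theorem~\ref{T:distr} shows that (b) is equivalent to (d).

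Since $\V(1-\frac1{4p})\subset\V(5/8)$, it remains to show that each of (a) and (c) implies $u\in\V(1-\frac1{4p})$. Under (c) every point is good, and Proposition~\ref{P:apriori} applies. Under (a), Lemma~\ref{L:duhamel} with $f=b$ shows that $K_t^{|b|}$ is finite almost everywhere, and that $z:=u-U-K^b$ satisfies the assumptions of Lemma~\ref{L:unique}. Hence almost surely $z_t=0$ almost everywhere. By Fubini's theorem, for each $t$ almost every $x$ is good for $t$, and Proposition~\ref{P:apriori} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:wp}]
We have $\V(1-\frac1{4p})\subset\V(3/4)\subset\V(5/8)$. By Theorem~\ref{T:Lp} and Remark~\ref{R:spaces}, the analytically weak solutions, the analytically mild solutions, and the mild regularized solutions in $\V(3/4)$ for $b\in\B^0_p$ form the same set. According to \cite[Theorem~2.6(ii)]{ABLM24}, if $b\in\B^\beta_q$ with $\beta>-1$ and $\beta-1/q\ge-1$, then \eqref{SPDE} has a unique strong mild regularized solution in $\V(3/4)$. Apply this with $\beta=0$ and $q=p$.
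\end{proof}

\end{document}
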